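\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sH}{\mathscr H}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathsf d}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Non-uniformly elliptic equations on metric measure spaces]
{The sharp integrability condition for non-uniformly elliptic equations
on metric measure spaces}
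\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equations of $p$-Laplace type on metric measure spaces with a
Poincar\'e inequality, assuming only that the upper ellipticity is in $L^s$
and the reciprocal of the lower ellipticity is in $L^t$. On every doubling
space of dimension $Q$ we prove local boundedness and Harnack's inequality when
$\frac1s+\frac1t<\frac p{Q-1}$. On every Ahlfors regular space of dimension
$Q>2$ we construct unbounded solutions whenever this inequality fails, including
the case of equality. This determines the exact range on all non-abelian Carnot
groups. We also obtain the elliptic Harnack inequality for ergodic conductances
on supercritical percolation clusters under the condition
$\frac1s+\frac1t<\frac2{d-1}$.
\end{abstract}

\maketitle

\section{Introduction}

We start from the divergence form equation
\begin{align}\label{Lin}
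\dv(a\nabla u)=0
\end{align}
in a ball of $\R^d$, where $a(x)$ is a symmetric positive definite matrix with
smallest eigenvalue $\lambda(x)$ and largest eigenvalue $\mu(x)$. For bounded
$\mu$ and $\lambda^{-1}$, solutions are locally bounded by De Giorgi's theorem
\cite{DG}, and positive solutions obey Moser's Harnack inequality \cite{Mo}.
Trudinger \cite{Tr} proved both properties when $\mu\in L^s$,
$\lambda^{-1}\in L^t$ and $\frac1s+\frac1t<\frac2d$. Bella and Sch\"affner
\cite{BS1} enlarged this range to
\begin{align}\label{BS}
\tfrac1s+\tfrac1t<\tfrac2{d-1}.
\end{align}
They also proved local boundedness in the corresponding range on $\Z^d$
\cite{BS2} and for the $p$-Laplacian \cite{BS3}. In the opposite direction,
unbounded solutions above the critical line were found for $d\geq4$ in
\cite{FSS}, and unbounded subsolutions, also on part of that line, in
\cite{BS3}. Recently, Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT}
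obtained the optimal Harnack constant under \eqref{BS}, as part of a more
general coarse-grained theory. They also constructed unbounded solutions of
\eqref{Lin} on the critical line for $d\geq3$ and $1<s,t<\infty$.

\medskip

Trudinger's argument needs only Sobolev and Poincar\'e inequalities on balls,
and therefore works in many other geometries; see \cite{ADS} for graphs and
\cite{DNS} for percolation clusters. The proofs in the range \eqref{BS} use the
Sobolev inequality on Euclidean spheres or on boundaries of cubes. This tool is
missing in general. A sphere in the first Heisenberg group has just one
horizontal tangent direction at a typical point, and a sphere in a percolation
cluster is disconnected. To our knowledge, nothing beyond Trudinger's range has
been proved in these two settings, and the optimal condition on a general space
with a Poincar\'e inequality has remained open. We show that the gain of one
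dimension takes place on all such spaces, and that on each Ahlfors regular space
of dimension greater than two it is exactly optimal.

\medskip

Let $(X,\dd)$ be a geodesic metric space whose closed balls are compact, and let
$m$ be a Borel measure that is positive and finite on all open balls $B(x,r)$. A
\emph{gradient} is a linear map $D$ from the bounded Lipschitz functions to
$L^\infty(X;\R^{n_0})$ such that
\begin{enumerate}[(D1)]
\item $D\Phi(f_1,\dots,f_k)=\sum_i\partial_i\Phi(f_1,\dots,f_k)Df_i$ for all
$\Phi\in C^1(\R^k)$;
\item $|Df|\leq c$ a.e.\ on each open set on which $f$ is $c$-Lipschitz.
\end{enumerate}
Horizontal gradients, derivatives along the edges of a graph and Cheeger's
differential \cite{Ch} are examples. We fix exponents
$$
p\in(1,\infty),\qquad s\in[1,\infty],\qquad t\in[\tfrac1{p-1},\infty],
$$
and define $1\leq\kappa\leq p\leq\sigma\leq\infty$ by
\begin{align}\label{Exp}
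\tfrac1\kappa=\tfrac1p\big(1+\tfrac1t\big),\qquad
\tfrac1\sigma=\tfrac1p\big(1-\tfrac1s\big).
\end{align}
Given a measurable field $a$ of symmetric positive definite matrices, we write
$|\xi|_a:=(\xi\cdot a\xi)^{1/2}$ and study the equation
\begin{align}\label{Eq}
\dv\big(|Du|_a^{p-2}aDu\big)=0.
\end{align}
Its ellipticity on a ball $B$ is measured by
$$
\lambda:=\min_{|\xi|=1}|\xi|_a^p,\quad \mu:=\max_{|\xi|=1}|\xi|_a^p,\quad
\Lambda(B):=\Big(\fint_B\mu^s\dif m\Big)^{\frac1s}
\Big(\fint_B\lambda^{-t}\dif m\Big)^{\frac1t}\geq1,
$$
with essential suprema for infinite exponents. When $\Lambda(B)<\infty$, let
$\sH(B)$ be the closure of the pairs $(f,Df)$, with $f$ bounded and Lipschitz, in
the norm
$$
\|f\|_{L^1(B)}+\big\||Df|_a\big\|_{L^p(B)}.
$$
Let $\sH_0(B)$ be the closure of those pairs for which $f$ has compact support in
$B$. We denote an element $(u,Du)$ simply by $u$. For the uniqueness of $Du$,
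which our proofs do not use, see \cite{FHK}.

\begin{definition}
We call $u\in\sH(B)$ a weak subsolution of \eqref{Eq} in $B$ if
$$
\int_B|Du|_a^{p-2}aDu\cdot D\varphi\dif m\leq0
$$
for all Lipschitz $\varphi\geq0$ with compact support in $B$. It is a weak
solution if $u$ and $-u$ are both weak subsolutions.
\end{definition}

Let $Q,K,\tau\geq1$ and $\eps\geq0$. Our assumptions on a ball $B=B(o,R)$ are
that, for all $x\in B$ and $0<r\leq R$, the following hold.
\begin{itemize}
\item[{\bf (H$^m$)}] The measure satisfies
$$
m(B(x,r))\geq K^{-1}\big(\tfrac rR\big)^Qm(B),\qquad
m(B(x,2r))\leq K\big(\tfrac Rr\big)^\eps m(B(x,r)).
$$
\item[{\bf (H$^D$)}] For every bounded Lipschitz $f$, with
$f_r(x):=\fint_{B(x,r)}f\dif m$,
$$
\fint_{B(x,r)}|f-f_r(x)|\dif m\leq Kr\big(\tfrac Rr\big)^\eps
\Big(\fint_{B(x,\tau r)}|Df|^\kappa\dif m\Big)^{\frac1\kappa}.
$$
\end{itemize}
The main case is $\eps=0$. Then these are the usual conditions of a doubling
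measure of dimension $Q$ and a weak $(1,\kappa)$-Poincar\'e inequality. A small
positive $\eps$ allows for spaces that are irregular at small scales. Put
$\Theta:=(p,s,t,Q,K,\tau,\eps)$. Here is our first result.

\begin{theorem}\label{Main}
Assume {\bf (H$^m$)}, {\bf (H$^D$)}, $\Lambda:=\Lambda(B)<\infty$ and
\begin{align}\label{Cond}
(Q-1)\big(\tfrac1s+\tfrac1t\big)<p(1-3\eps).
\end{align}
There are constants $C,N>0$, depending only on $\Theta$, such that every weak
subsolution $u$ of \eqref{Eq} in $B$ satisfies
\begin{align}\label{Sup}
\sup_{B(o,R/2)}u\leq C\Lambda^N\fint_Bu^+\dif m,
\end{align}
and every nonnegative weak solution $u$ in $B$ satisfies
\begin{align}\label{Har}
\sup_{B(o,R/2)}u\leq\exp\big(C\Lambda^{1/p}\big)\inf_{B(o,R/2)}u.
\end{align}
\end{theorem}

The second result says that no Ahlfors regular space does better.

\begin{theorem}\label{Counter}
Let $Q>2$, let $B=B(o,R)$, and suppose that some point of $X$ lies at distance
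$2R$ from $o$. Assume that for all $x\in X$ and $0<r\leq3R$,
\begin{align}\label{Ahl}
K^{-1}r^Q\leq m(B(x,r))\leq Kr^Q,
\end{align}
and that the inequality in {\bf (H$^D$)} holds with $\eps=0$ for the same $x$ and
$r$. If
$$
\tfrac1s+\tfrac1t\geq\tfrac p{Q-1},
$$
then there are a scalar weight $\omega>0$ with $\omega\in L^s(B)$ and
$\omega^{-1}\in L^t(B)$, and a weak solution $u\geq1$ of
$$
\dv\big(\omega|Du|^{p-2}Du\big)=0\quad\text{in }B,
$$
which is essentially unbounded in every neighborhood of $o$.
\end{theorem}

Thus, on the spaces of Theorem \ref{Counter}, each of local boundedness and
Harnack's inequality holds for all coefficients with $\Lambda(B)<\infty$ if and
only if
$$
\tfrac1s+\tfrac1t<\tfrac p{Q-1}.
$$

\begin{remark}
Theorem \ref{Counter} includes $s=1$, $s=\infty$ and $t=\infty$, so it adds to the
Euclidean results quoted above even for $p=2$ (see Example \ref{ExE}). If
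$\eps=0$ and $Q\leq2$, then \eqref{Cond} holds for all admissible exponents except
in the single case $Q=2$, $s=1$, $t=\frac1{p-1}$, which we do not treat. For $p=2$
the power of $\Lambda$ in \eqref{Har} is optimal, as is shown by
$a=\operatorname{diag}(1,\Lambda)$ and $u=e^{\sqrt\Lambda x_1}\cos x_2$
(cf.\ \cite{AAKT}).
\end{remark}

We next state an application to random media. Let $d\geq2$, and let
$\omega(e)\in[0,\infty)$ be stationary and ergodic conductances on the edges of
$\Z^d$. Suppose that the edges with $\omega(e)>0$ form a supercritical Bernoulli
bond percolation. Let $\cC$ be its infinite cluster, with the graph distance
$\dd$. The maximal inequality of \cite{DNS} for this model requires
$\frac1s+\frac1t<\frac2d$.

\begin{corollary}\label{Perc}
Let $s,t\in[1,\infty]$ satisfy \eqref{BS}. Suppose that
$\omega(e)\in L^s(\mathbb P)$ and
$\omega(e)^{-1}\one_{\{\omega(e)>0\}}\in L^t(\mathbb P)$ for each edge $e$. There
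is a deterministic constant $C$ such that, almost surely, the following holds for
every $o\in\cC$ and every integer $R\geq R_0(\omega,o)$. If $u:\cC\to[0,\infty)$
satisfies
$$
\sum_{y\in\cC,\ y\sim x}\omega(xy)\big(u(y)-u(x)\big)=0
\quad\text{whenever }\dd(o,x)<R,
$$
then $\max_{\dd(o,x)\leq R/2}u(x)\leq C\min_{\dd(o,x)\leq R/2}u(x)$.
\end{corollary}

Let us describe the proofs. As in \cite{BS1}, we use a radial cut-off function
that depends on the solution. The new ingredient is Lemma \ref{Key}, which
replaces the Sobolev inequality on spheres. We push $|Dv|^\kappa m$ forward to
the real line by $\dd(o,\cdot)$ and keep the radii at which the maximal function
of this measure is not large. A ball of radius $r$ centered on one of the
corresponding spheres then carries energy $O(r)$. This Morrey bound lowers the
dimension in the Sobolev exponent by one, through the mechanism of Hedberg
\cite{He} and Adams \cite{Ad}. No property of the spheres themselves is needed.

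For Theorem \ref{Counter} we surround a geodesic with thin conducting tubes, each
enclosed in an insulating layer. Tubes of this kind are used in \cite{AAKT}, where
it is observed that on the critical line the decay rate along a tube does not
depend on its radius. Separation of variables is not available to us. We obtain
the decay rate from a logarithmic energy estimate and a chain of balls.

\medskip

Section 2 contains the functional inequalities. Theorems \ref{Main} and
\ref{Counter} are proved in Sections 3 and 4, and Corollary \ref{Perc} in Section
5. Section 6 collects examples. Suprema and infima of measurable functions are
essential ones. We write $A\lesssim A'$ for $A\leq CA'$. In Sections 2 and 3 the
constants $c,C,N$ depend only on $\Theta$ and may vary from line to line.

\section{Preliminaries}

In Sections 2 and 3 the assumptions of Theorem \ref{Main} are in force.
Replacing $(\dd,D,m)$ by $(\dd/R,RD,m/m(B))$, we may suppose that $R=1$ and
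$m(B)=1$. We write $B_\rho:=B(o,\rho)$, $\|\cdot\|_q:=\|\cdot\|_{L^q(B)}$ and
$$
L:=\Lambda^{1/p}\geq1,\qquad
\alpha:=1-3\eps-(Q-1)\big(\tfrac1\kappa-\tfrac1\sigma\big).
$$
By \eqref{Exp} and \eqref{Cond} we have $0<\alpha\leq1$ and $\eps<\frac13$.

On any measurable set $A$, H\"older's inequality gives
\begin{align}\label{Hol}
\|Dv\|_{L^\kappa(A)}\leq\|\lambda^{-1}\|_{L^t(A)}^{1/p}\big\||Dv|_a\big\|_{L^p(A)}.
\end{align}
In particular, {\bf (H$^D$)} extends to $v\in\sH(B_\rho)$ when
$B(x,\tau r)\subset B_\rho$.

We shall use the following rules of calculus. Let $u\in\sH$, let $u_n\to u$ in
$\sH$ and a.e.\ with $u_n$ Lipschitz, and let $\Phi\in C^1(\R)$ have bounded
derivative. By (D1) and dominated convergence, $\Phi(u_n)\to\Phi(u)$ in $\sH$, with
$D\Phi(u)=\Phi'(u)Du$. If $\Phi$ is also bounded and $\eta\geq0$ is bounded and
Lipschitz, then $\eta^p\Phi(u_n)\to\eta^p\Phi(u)$ in $\sH$ and the product rule
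holds, because $\mu\in L^1$. Finally, letting $\Phi'$ increase to
$\one_{(k,\infty)}$ shows that $(u-k)^+\in\sH$, with gradient $\one_{\{u>k\}}Du$.

In the next three lemmas,
$$
\tfrac12\leq\rho<\rho'\leq1,\qquad\delta:=\rho'-\rho,\qquad
v\in\sH(B_{\rho'}),\qquad g:=|Dv|\one_{B_{\rho'}},
$$
and
$$
G_r(x):=\Big(\fint_{B(x,\tau r)}g^\kappa\dif m\Big)^{\frac1\kappa}.
$$
We begin with the standard telescoping estimate (cf.\ \cite{HK}).

\begin{lemma}\label{Tel}
Let $0<r\leq\delta/\tau$ and $r_j:=2^{-j}r$. Then
\begin{align}\label{T1}
\|G_r\|_{L^\kappa(B_\rho)}\lesssim r^{-\eps}\|g\|_\kappa,\qquad
\sup_{B_\rho}|v_r|\lesssim r^{-Q}\|v\|_{L^1(B_{\rho'})},
\end{align}
and
\begin{align}\label{T2}
|v-v_r|\lesssim\sum_{j\geq0}r_j^{1-2\eps}G_{r_j}\quad\text{a.e.\ in }B_\rho.
\end{align}
\end{lemma}

\begin{proof}
If $x\in B_\rho$ and $\dd(x,y)<\tau r$, then {\bf (H$^m$)} gives
$$
m(B(y,\tau r))\leq m(B(x,2\tau r))\leq Kr^{-\eps}m(B(x,\tau r)).
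$$
Hence, by Fubini's theorem,
$$
\int_{B_\rho}G_r^\kappa\dif m=\int g(y)^\kappa
\int_{B_\rho\cap B(y,\tau r)}\frac{\dif m(x)}{m(B(x,\tau r))}\dif m(y)
\leq Kr^{-\eps}\|g\|_\kappa^\kappa.
$$
The bound for $v_r$ follows from the lower volume bound. Next, both assumptions
together yield, for $x\in B_\rho$,
$$
|v_{r/2}(x)-v_r(x)|\lesssim r^{-\eps}\fint_{B(x,r)}|v-v_r(x)|\dif m
\lesssim r^{1-2\eps}G_r(x).
$$
Summing over the radii $r_j$ proves \eqref{T2} for Lipschitz $v$. By \eqref{Hol},
\eqref{T1} and $\eps<\frac13$, both sides of \eqref{T2} are continuous as maps
from $\sH(B_{\rho'})$ to $L^1(B_\rho)$. The general case follows.
\end{proof}

The following lemma produces the gain of one dimension. We denote the Lebesgue
measure of $E\subset\R$ by $|E|$.

\begin{lemma}\label{Key}
There is a compact set $E\subset[\rho,\rho+\frac\delta2]$, depending on $v$, with
$|E|\geq\frac\delta4$, such that the union of spheres $S:=\{x:\dd(o,x)\in E\}$
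satisfies
\begin{align}\label{K0}
\|v\|_{L^\sigma(S)}\lesssim\delta^{-1}r^\alpha\|Dv\|_{L^\kappa(B_{\rho'})}
+r^{-Q}\|v\|_{L^1(B_{\rho'})}
\end{align}
for all $0<r\leq\delta/(4\tau)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the image of the measure $g^\kappa m$ under $\dd(o,\cdot)$. Put
$$
M:=16\,\delta^{-1}\|g\|_\kappa^\kappa,\qquad
O:=\big\{\xi\in\R:\nu((\xi-h,\xi+h))>Mh\text{ for some }h>0\big\}.
$$
The set $O$ is open, and it is empty if $M=0$. Every compact subset of $O$ is
covered by finitely many open intervals $I$ with $|I|<2\nu(I)/M$, and these can be
chosen so that no point lies in three of them. Hence
$|O|\leq4\nu(\R)/M=\delta/4$. We take $E:=[\rho,\rho+\frac\delta2]\setminus O$.

Let $x\in S$. The function $\dd(o,\cdot)$ maps $B(x,h)$ into the open interval of
radius $h$ around $\dd(o,x)\notin O$. Therefore
$$
\int_{B(x,h)}g^\kappa\dif m\leq Mh\quad\text{for all }h>0.
$$
With the lower volume bound this gives
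$$
G_r(x)^\kappa\lesssim\delta^{-1}r^{1-Q}\|g\|_\kappa^\kappa,\qquad x\in S.
$$
Since $S\subset B_{\rho+3\delta/4}$, we may apply Lemma \ref{Tel} with
$\rho+3\delta/4$ in place of $\rho$. Interpolating between the last bound and
\eqref{T1}, we get, for $r\leq\delta/(4\tau)$,
$$
r^{1-2\eps}\|G_r\|_{L^\sigma(S)}
\lesssim r^{1-3\eps}\big(\delta^{-1}r^{1-Q}\big)^{\frac1\kappa-\frac1\sigma}\|g\|_\kappa
\leq\delta^{-1}r^\alpha\|g\|_\kappa.
$$
As $\alpha>0$, the series in \eqref{T2} converges geometrically in
$L^\sigma(S)$. Adding the bound for $v_r$ in \eqref{T1} proves \eqref{K0}.
\end{proof}

We also need two ordinary inequalities on balls. Fix $\chi\in(\kappa,\infty)$,
depending only on $\Theta$, with $Q(\frac1\kappa-\frac1\chi)<1-3\eps$.

\begin{lemma}\label{Sob}
We have
\begin{align}\label{S1}
\|v\|_{L^\chi(B_\rho)}\lesssim\|Dv\|_{L^\kappa(B_{\rho'})}
+\delta^{-Q}\|v\|_{L^1(B_{\rho'})}.
\end{align}
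Moreover, for each $v\in\sH(B_{7/8})$ there is a number $\bar v$ such that
\begin{align}\label{S2}
\|v-\bar v\|_{L^1(B_{3/4})}\lesssim\|Dv\|_{L^\kappa(B_{7/8})}.
\end{align}
\end{lemma}

\begin{proof}
On $B_\rho$ we have $G_r\lesssim r^{-Q/\kappa}\|g\|_\kappa$. By interpolation with
\eqref{T1},
$$
\|G_r\|_{L^\chi(B_\rho)}\lesssim r^{-\eps-Q(1/\kappa-1/\chi)}\|g\|_\kappa.
$$
Now Lemma \ref{Tel} with $r=\delta/\tau$ gives \eqref{S1}.

If $\dd(x,y)\leq r$, then $B(x,r)$ and $B(y,r)$ are contained in $B(x,2r)$, so
\begin{align}\label{Nb}
|v_r(x)-v_r(y)|\leq\Big(\frac1{m(B(x,r))}+\frac1{m(B(y,r))}\Big)
\int_{B(x,2r)}|v-v_{2r}(x)|\dif m.
\end{align}
Take $r=1/(16\tau)$. For $x,y\in B_{3/4}$, the right side is at most
$C\|Dv\|_{L^\kappa(B_{7/8})}$ by {\bf (H$^m$)} and {\bf (H$^D$)}. Moving along a
geodesic from $x$ to $o$ in at most $16\tau$ steps, we obtain the same bound for
$|v_r(x)-v_r(o)|$. Lemma \ref{Tel} gives it for $\|v-v_r\|_{L^1(B_{3/4})}$ as well.
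Thus \eqref{S2} holds with $\bar v=v_r(o)$.
\end{proof}

Lastly, we recall an absorption lemma (see \cite[Lemma 4.3]{HL}).

\begin{lemma}\label{Abs}
Let $h\geq0$ be bounded on $[\rho_1,\rho_2]$, and let $A,N\geq0$. If
$$
h(\rho)\leq\tfrac34h(\rho')+A(\rho'-\rho)^{-N}
\quad\text{for all }\rho_1\leq\rho<\rho'\leq\rho_2,
$$
then $h(\rho_1)\leq C(N)A(\rho_2-\rho_1)^{-N}$.
\end{lemma}

\section{Local boundedness and Harnack's inequality}

\subsection{Energy estimates}

For $\rho_0\in(\frac12,1]$ and $M\geq0$, let $\mathscr E(\rho_0,M)$ be the class of
nonnegative $v\in\sH(B_{\rho_0})$ such that
\begin{align}\label{Cac}
\big\|\eta|Dv|_a\big\|_p\leq M\big\|v|D\eta|_a\big\|_p
\end{align}
for all Lipschitz $\eta\geq0$ with compact support in $B_{\rho_0}$. The right side
is allowed to be infinite. Put $\beta_*:=1-\frac1p$.

\begin{lemma}\label{En}
(i) If $u$ is a weak subsolution in $B$, then $(u-k)^+\in\mathscr E(1,p)$ for all
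$k\in\R$.

(ii) Let $u$ be a weak solution in $B$ that lies between two positive constants on
$B_{\rho_0}$. Then $u^\beta\in\mathscr E(\rho_0,|\beta|/|\beta-\beta_*|)$ for every
$\beta\neq\beta_*$. Moreover, for $\eta$ as in \eqref{Cac},
\begin{align}\label{Log}
\big\|\eta|D\log u|_a\big\|_p\leq\beta_*^{-1}\big\||D\eta|_a\big\|_p.
\end{align}
\end{lemma}

\begin{proof}
(i) Let $v=(u-k)^+$. Test the inequality with $\eta^p\Phi_j(u)$, where
$\Phi_j(k)=0$ and the continuous functions $\Phi_j'\geq0$ have compact support in
$(k,\infty)$ and increase to $\one_{(k,\infty)}$. Since $0\leq\Phi_j(u)\leq v$,
monotone convergence gives
$$
\int\eta^p|Dv|_a^p\dif m\leq p\int\eta^{p-1}|Dv|_a^{p-1}v|D\eta|_a\dif m.
$$
The left side is finite, so H\"older's inequality implies \eqref{Cac}.

(ii) For any real $\beta$, the test function $\eta^pu^{p(\beta-\beta_*)}$ gives
$$
|\beta-\beta_*|\int\big(\eta u^{\beta-1}|Du|_a\big)^p\dif m
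\leq\int\big(\eta u^{\beta-1}|Du|_a\big)^{p-1}u^\beta|D\eta|_a\dif m.
$$
Both claims follow from H\"older's inequality, the second with $\beta=0$.
\end{proof}

We now insert into \eqref{Cac} a cut-off function that varies only on the set $S$
of Lemma \ref{Key}. As in \cite[Lemma 3.2]{Zh}, the resulting gradient term is
absorbed before the iteration starts.

\begin{lemma}\label{RH}
If $v\in\mathscr E(\rho_0,M)$ and $\frac12\leq\rho_1<\rho_2\leq\rho_0$, then
$$
\|v\|_{L^\chi(B_{\rho_1})}\leq C\Big(\frac{1+ML}{\rho_2-\rho_1}\Big)^N
\|v\|_{L^1(B_{\rho_2})}.
$$
\end{lemma}

\begin{proof}
Set $h(\rho):=\|Dv\|_{L^\kappa(B_\rho)}$. Fix $\rho_1\leq\rho<\rho'\leq\rho_2$, let
$\delta,E,S$ be as in Lemma \ref{Key}, and define
$$
\eta(x):=|E|^{-1}\,\big|E\cap(\dd(o,x),\infty)\big|.
$$
This function is $(4/\delta)$-Lipschitz, equals $1$ on $B_\rho$, and has compact
support in $B_{\rho'}$. It is locally constant on the open set $X\setminus S$. By
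(D2), $|D\eta|\leq4\delta^{-1}\one_S$ a.e. Hence \eqref{Hol}, \eqref{Cac} and
H\"older's inequality give
$$
h(\rho)\leq4M\delta^{-1}\|\lambda^{-1}\|_t^{1/p}
\Big(\int_S\mu v^p\dif m\Big)^{\frac1p}\leq4ML\delta^{-1}\|v\|_{L^\sigma(S)}.
$$
By \eqref{K0}, for all $0<r\leq\delta/(4\tau)$,
$$
h(\rho)\leq CML\delta^{-2}r^\alpha h(\rho')
+CML\delta^{-1}r^{-Q}\|v\|_{L^1(B_{\rho_2})}.
$$
Choose $r=c\,(\delta^2/(1+ML))^{1/\alpha}$ with $c$ small, which is allowed
because $\alpha\leq1$. Then
$$
h(\rho)\leq\tfrac12h(\rho')+C\Big(\frac{1+ML}{\rho'-\rho}\Big)^N\|v\|_{L^1(B_{\rho_2})}.
$$
Lemma \ref{Abs} now bounds $h(\frac{\rho_1+\rho_2}2)$, and \eqref{S1} finishes the
proof.
\end{proof}

\subsection{The bound for subsolutions}

\begin{lemma}\label{Max}
Every weak subsolution $u$ in $B$ satisfies, for $\frac12\leq\rho<1$,
$$
\sup_{B_\rho}u\leq C\Big(\frac L{1-\rho}\Big)^N\|u^+\|_1.
$$
\end{lemma}

\begin{proof}
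We use De Giorgi's iteration. For $k>0$ and $n\geq0$, let
$$
\rho_n:=\rho+2^{-n}(1-\rho),\quad k_n:=k(1-2^{-n}),\quad
y_n:=k^{-1}\|(u-k_n)^+\|_{L^1(B_{\rho_n})}.
$$
By Chebyshev's inequality, $m(B_{\rho_n}\cap\{u>k_{n+1}\})\leq2^{n+1}y_n$. Put
$\vartheta:=1-\frac1\chi>0$. H\"older's inequality and Lemmas \ref{En}(i) and
\ref{RH} yield
$$
y_{n+1}\leq k^{-1}\|(u-k_n)^+\|_{L^\chi(B_{\rho_{n+1}})}(2^{n+1}y_n)^\vartheta
\leq A\,b^ny_n^{1+\vartheta},
$$
where $A=C(L/(1-\rho))^N$ and $b=2^{N+1}$. If
$y_0\leq A^{-1/\vartheta}b^{-1/\vartheta^2}$, induction gives
$y_n\leq b^{-n/\vartheta}y_0$, and so $u\leq k$ a.e.\ in $B_\rho$. This applies to
every $k>A^{1/\vartheta}b^{1/\vartheta^2}\|u^+\|_1$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Lemma \ref{Max} contains \eqref{Sup}. For \eqref{Har} we follow the method of
Bombieri and Giusti \cite{BG}. Adding to $u$ a positive constant, which is sent
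to zero at the end, we may assume that $\inf_Bu>0$. By Lemma \ref{Max}, $u$ is
bounded on $B_{15/16}$. Thus Lemma \ref{En}(ii) applies with $\rho_0=\frac{15}{16}$.

\medskip\noindent
{\it (Step 1).} Take in \eqref{Log} a fixed cut-off function equal to $1$ on
$B_{7/8}$. By \eqref{Hol} and $\|\mu\|_1\leq\|\mu\|_s$, we get
$\|D\log u\|_{L^\kappa(B_{7/8})}\lesssim L$. By \eqref{S2} there is a number
$\bar w$ such that each of the two functions
$$
U:=\big(e^{-\bar w}u\big)^{\pm1/L}
$$
satisfies
\begin{align}\label{H1}
\|\log U\|_{L^1(B_{3/4})}\leq C_0,
\end{align}
where $C_0=C_0(\Theta)\geq1$. It suffices to prove that $\log U\leq C$ on $B_{1/2}$
for both signs, since then $|\log u-\bar w|\leq CL$ there.

\medskip\noindent
{\it (Step 2).} Let $\frac12\leq\rho<\rho'\leq\frac34$ and $\delta=\rho'-\rho$. We
claim that
\begin{align}\label{H2}
\sup_{B_\rho}U^\gamma\leq C_1\delta^{-N_1}\int_{B_{\rho'}}U^\gamma\dif m
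\quad\text{for all }\gamma\in(0,1],
\end{align}
with $C_1,N_1\geq1$ depending only on $\Theta$. Choose
$\gamma_0\in(\gamma/\chi,\gamma]$ of the form $\beta_*L\chi^{j+1/2}$, $j\in\Z$, and
let $\gamma_n:=\chi^n\gamma_0$. Then $U^{\gamma_n}$ is a multiple of $u^\beta$ with
$\beta=\pm\gamma_n/L$, and $|\beta-\beta_*|\geq\beta_*(1-\chi^{-1/2})$. Hence
$U^{\gamma_n}\in\mathscr E(\rho_0,C\gamma_n/L)$. With $\rho^{(n)}:=\rho+2^{-n}\delta$,
Lemma \ref{RH} gives
$$
\|U\|_{L^{\gamma_{n+1}}(B_{\rho^{(n+1)}})}
\leq\big(C(2\chi)^n\delta^{-1}\big)^{N\chi^{-n}/\gamma_0}
\|U\|_{L^{\gamma_n}(B_{\rho^{(n)}})}.
$$
Note that $L$ has disappeared from the constant. We multiply these inequalities
and use $\sum_n(n+1)\chi^{-n}<\infty$. Since $\gamma/\chi<\gamma_0\leq\gamma$ and
$m(B_{\rho'})\leq1$, we obtain \eqref{H2}.

\medskip\noindent
{\it (Step 3).} Let $h(\rho):=\sup_{B_\rho}(\log U)^+$, which is finite, and write
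$H:=h(\rho')$. Suppose first that
\begin{align}\label{H3}
H\geq2C_0\big(2C_1\delta^{-N_1}\big)^2.
\end{align}
Then $\gamma:=\frac2H\log\frac H{2C_0}$ belongs to $(0,1]$. Splitting the integral
at the level $\log U=H/2$ and using \eqref{H1}, we find
$$
\int_{B_{\rho'}}U^\gamma\dif m\leq e^{\gamma H/2}+\frac{2C_0}He^{\gamma H}
=2e^{\gamma H/2}.
$$
By \eqref{H2} and \eqref{H3},
$$
h(\rho)\leq\tfrac12H+\gamma^{-1}\log\big(2C_1\delta^{-N_1}\big)\leq\tfrac34H.
$$
If \eqref{H3} fails, then $h(\rho)\leq H\leq C\delta^{-2N_1}$. In both cases
$h(\rho)\leq\frac34h(\rho')+C\delta^{-2N_1}$. Lemma \ref{Abs} gives
$h(\frac12)\leq C$, as required. \qed

\section{Unbounded solutions}

This section is devoted to the proof of Theorem \ref{Counter}. We rescale so that
$R=1$ and \eqref{Ahl} still holds. Increasing $s$ and $t$ strengthens the
conclusion and preserves the Poincar\'e inequality, because $\kappa$ does not
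decrease. We may therefore assume that
\begin{align}\label{Crit}
p=q\big(\tfrac1s+\tfrac1t\big),\qquad\text{where }q:=Q-1>1.
\end{align}
Put $b:=q(1-\frac1s)\geq0$. By \eqref{Crit} and \eqref{Exp},
\begin{align}\label{Id}
\tfrac qt-p=b-q,\qquad p+b=\tfrac{pq}\kappa.
\end{align}
Let $\Gamma$ be a geodesic from $o$ to a point $z$ with $\dd(o,z)=2$, and let
$\ell(x):=\dd(x,\Gamma)$. Covering $\Gamma$ by $O(1/r)$ balls of radius $r$, we see
from \eqref{Ahl} that
\begin{align}\label{Tube}
m(\{\ell\leq r\})\lesssim r^q,\qquad0<r\leq1.
\end{align}
In particular $m(\Gamma)=0$. No implicit constant below depends on the index $k$.

\subsection{The weight}

To numbers $\theta_k,\delta_k\in(0,1)$ and an integer $J_k\geq1$ we associate
\begin{align*}
\Delta_k&:=4^{J_k}\delta_k,&
A_k&:=\theta_k\delta_k^{-q/s},&
W_k(r)&:=\theta_k^{-1}J_k^{1/t}r^{q/t},\\
P_k&:=\big(\theta_k^{-2}J_k^{1+1/t-p}\big)^{1/p},&
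h_k&:=e^{k(1+P_k)},&
e_k&:=\theta_kP_k^p\delta_k^b.
\end{align*}
We choose these numbers recursively, starting from $\delta_0=1$ and
$\theta_1=\frac12$. Given $\theta_k$ and $\delta_{k-1}$, we require
\begin{align}\label{Ch}
h_ke_k^{1/p}\leq2^{-k},\quad h_k\Delta_k^q\leq2^{-k},\quad
\Delta_k\leq\tfrac12\delta_{k-1},\quad4^{qJ_k}W_k(\Delta_k)\leq A_k.
\end{align}
This is possible for the following reason. The number $h_k$ does not depend on
$\delta_k$, and by \eqref{Crit} the ratio $W_k(\Delta_k)/A_k$ is proportional to
$\delta_k^p$. So for fixed $J_k$ the last three conditions hold once $\delta_k$ is
small. If $s>1$, we take $J_k=1$; then $b>0$, and the first condition also holds
for small $\delta_k$. If $s=1$, then $b=0$ and $1+\frac1t=\frac pq<p$, so
$P_k\to0$ as $J_k\to\infty$. In this case we obtain the first condition by taking
$J_k$ large before choosing $\delta_k$. Finally, we set
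\begin{align}\label{Th}
\theta_{k+1}:=\tfrac12A_k^{-1}\delta_k^{q/t}=\tfrac12\theta_k^{-1}\delta_k^p.
\end{align}
Since $\theta_k^{-1}\delta_k^{q/t}\leq W_k(\Delta_k)\leq A_k$, we have
$\theta_{k+1}\leq\theta_k/2$.

Define the conducting and the insulating layers by
$$
T_k:=\{\Delta_{k+1}<\ell<\delta_k\},\qquad I_k:=\{\delta_k\leq\ell\leq\Delta_k\},
$$
and let
$$
\omega:=A_k\ \text{ on }T_k,\qquad\omega:=W_k(\ell)\ \text{ on }I_k,\qquad
\omega:=1\ \text{ elsewhere}.
$$
With $\psi(y):=\min\{y^+,1\}$, we also introduce the Lipschitz functions
$$
\zeta_k:=\psi\Big(\frac{\log(\Delta_k/\ell)}{J_k\log2}\Big),\qquad
\eta_k:=\psi\Big(\frac{\log(\Delta_k/\ell)}{J_k\log2}-1\Big).
$$
Both equal $1$ on $\{\ell\leq\delta_k\}$ and vanish on $\{\ell\geq\Delta_k\}$.
Moreover, $\zeta_k=1$ wherever $\eta_k>0$.

\begin{lemma}\label{Wt}
Let $B':=B(o,3)$. Then $\omega\in L^s(B')$, $\omega^{-1}\in L^t(B')$, and
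\begin{align}\label{W1}
\|\omega^{-1}\|_{L^t(\{\ell<\delta_k\})}\lesssim\theta_{k+1},\qquad
\int\omega\big(|D\zeta_k|^p+|D\eta_k|^p\big)\dif m\lesssim e_k.
\end{align}
\end{lemma}

\begin{proof}
Split $I_k$ into $2J_k$ dyadic layers and use \eqref{Tube}. Since $b=0$ or
$J_k=1$, this gives
\begin{align}\label{W2}
\int_{I_k}\ell^{-q}\dif m\lesssim J_k,\qquad
\int_{I_k}\ell^{b-q}\dif m\lesssim J_k\delta_k^b.
\end{align}
From \eqref{Tube}--\eqref{Th} and the first bound in \eqref{W2} we get
\begin{gather*}
\|\omega\|_{L^s(T_k\cup I_k)}\lesssim A_k\delta_k^{q/s}+W_k(\Delta_k)\Delta_k^{q/s}
\lesssim\theta_k,\\
\|\omega^{-1}\|_{L^t(T_k)}\lesssim A_k^{-1}\delta_k^{q/t}=2\theta_{k+1},\qquad
\|\omega^{-1}\|_{L^t(I_k)}\lesssim\theta_k.
\end{gather*}
These bounds also hold for infinite exponents. Up to a null set,
$\{\ell<\delta_k\}$ is the union of the $T_j$ with $j\geq k$ and the $I_j$ with
$j>k$. As $\theta_{j+1}\leq\theta_j/2$, summation gives the integrability
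statements and the first bound in \eqref{W1}.

By (D2), $|D\zeta_k|+|D\eta_k|\lesssim(J_k\ell)^{-1}\one_{I_k}$. Using \eqref{Id} and
\eqref{W2}, we bound the integral in \eqref{W1} by a constant times
$$
\theta_k^{-1}J_k^{1/t-p}\int_{I_k}\ell^{b-q}\dif m
\lesssim\theta_k^{-1}J_k^{1+1/t-p}\delta_k^b=e_k.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{Counter}}

We take $a=\omega^{2/p}\,\mathrm{Id}$, so that $\lambda=\mu=\omega$.

\medskip\noindent
{\it (Step 1).} We first construct $u$. By \eqref{Tube}, \eqref{Ch} and
\eqref{W1}, the Lipschitz functions
$$
F_n:=1+\sum_{k\leq n}h_k\zeta_k
$$
converge in $\sH(B')$ to some $F$. Regard $\sH_0(B)$ as a subspace of $\sH(B')$, by
extension by zero. Its elements vanish on $B(z,1)\subset B'$. Hence the Poincar\'e
inequality on $B'$ and \eqref{Hol} give
\begin{align}\label{P0}
\|\varphi\|_{L^1(B')}\lesssim\Big(\int\omega|D\varphi|^p\dif m\Big)^{\frac1p},
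\qquad\varphi\in\sH_0(B).
\end{align}
The gradients of elements of $\sH_0(B)$ therefore form a closed subspace of the
reflexive space $L^p(B',\omega m;\R^{n_0})$. Consequently
$\int_{B'}\omega|Du|^p\dif m$ has a minimizer $u$ in $F+\sH_0(B)$. It satisfies
\begin{align}\label{EL}
\int_{B'}\omega|Du|^{p-2}Du\cdot D\varphi\dif m=0,\qquad\varphi\in\sH_0(B),
\end{align}
so it is a weak solution in $B$.

Write $u=\lim(F_n+\varphi_n)$, where the $\varphi_n$ are Lipschitz with compact
support in $B$. Let $\eta\geq0$ be bounded and Lipschitz, and let $\Phi\in C^1(\R)$
be bounded with bounded derivative. If $\eta^p\Phi(F_n)\equiv0$, then
$\eta^p\Phi(F_n+\varphi_n)$ vanishes outside the support of $\varphi_n$. Thus
\begin{align}\label{Adm}
\eta^p\Phi(F_n)\equiv0\ \text{ for all large }n\quad\Longrightarrow\quad
\eta^p\Phi(u)\in\sH_0(B).
\end{align}
Apply this with $\eta=1$ and $\Phi(y)=\arctan\big(((1-y)^+)^2\big)$. Since
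$\Phi'\leq0$, \eqref{EL} gives $D\Phi(u)=0$, and \eqref{P0} gives $\Phi(u)=0$.
Hence $u\geq1$.

\medskip\noindent
{\it (Step 2).} Fix $k$ and let $w:=(\log h_k-\log u)^+\in\sH(B')$. We claim that
\begin{align}\label{Dw}
\|Dw\|_{L^\kappa(\{\ell<\delta_k\})}\lesssim P_k\delta_k^{q/\kappa}.
\end{align}
Let $\phi_j\geq0$ be continuous functions with compact support in $(\frac12,h_k)$
that increase to the indicator of this interval, and put
$$
\Phi_j(y):=(p-1)\int_y^\infty\phi_j(\xi)\xi^{-p}\dif\xi.
$$
For $y\geq1$ we have $0\leq\Phi_j(y)\leq y^{1-p}\one_{\{y<h_k\}}$. For $n\geq k$ we
have $F_n\geq h_k$ wherever $\eta_k>0$. By \eqref{Adm}, we may take
$\varphi=\eta_k^p\Phi_j(u)$ in \eqref{EL}. Letting $j\to\infty$, we obtain
$$
(p-1)\int\omega\eta_k^p|Dw|^p\dif m
\leq p\int\omega\eta_k^{p-1}|Dw|^{p-1}|D\eta_k|\dif m.
$$
By H\"older's inequality and \eqref{W1}, the left side is at most $Ce_k$. Now
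\eqref{Hol}, \eqref{W1}, \eqref{Th} and \eqref{Id} give
$$
\|Dw\|_{L^\kappa(\{\ell<\delta_k\})}^p\lesssim\theta_{k+1}e_k
=\tfrac12P_k^p\delta_k^{p+b}=\tfrac12P_k^p\delta_k^{pq/\kappa},
$$
which is \eqref{Dw}.

\medskip\noindent
{\it (Step 3).} Let $n:=\lceil8\tau/\delta_k\rceil$ and $r:=2/n$, so that $r$ is
comparable to $\delta_k$. For $0\leq i\leq n$, let $x_i$ be the point of $\Gamma$
at distance $ir$ from $o$. The balls $B(x_i,2\tau r)$ are contained in
$\{\ell<\delta_k\}$. Since $\dd(x_i,x_j)=|i-j|r$, no point belongs to more than
$4\tau+1$ of them. By \eqref{Nb}, \eqref{Ahl} and the Poincar\'e inequality,
$$
|w_r(x_i)-w_r(x_{i+1})|\lesssim r^{1-Q/\kappa}\|Dw\|_{L^\kappa(B(x_i,2\tau r))}.
$$
On $B(z,r)$ we have $u=F\geq h_k$, so $w_r(x_n)=0$. Summing over $i$ and using
H\"older's inequality and \eqref{Dw}, we get
$$
w_r(o)\lesssim r^{1-Q/\kappa}n^{1-1/\kappa}\|Dw\|_{L^\kappa(\{\ell<\delta_k\})}
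\lesssim\delta_k^{-q/\kappa}P_k\delta_k^{q/\kappa}=P_k.
$$
Since $\log u\geq\log h_k-w$, it follows that
$$
\fint_{B(o,r)}\log u\dif m\geq k(1+P_k)-CP_k\geq k\qquad\text{for all }k\geq C.
$$
As $r\leq\delta_k\to0$, the function $u$ is essentially unbounded in every
neighborhood of $o$. \qed

\section{Random conductances on percolation clusters}

We use the following consequence of Barlow's results \cite{Ba}, in the form given
in \cite[Example 1.11]{DNS}. Write $V(x,n):=\{y\in\cC:\dd(x,y)\leq n\}$.

\begin{lemma}\label{Bar}
For each $\theta\in(0,\frac1d)$ there is a deterministic $C_*\geq1$ such that,
almost surely, the following holds for every $o\in\cC$ and all large $R$. For all
$x\in V(o,R)$ and all integers $n\geq R^\theta$,
\begin{enumerate}[(i)]
\item $\#V(x,n)\geq n^d/C_*$;
\item there is a set $S$ with $V(x,n)\subset S\subset V(x,C_*n)$ such that every
$A\subset S$ with $\#A\leq\#S/2$ is joined to $S\setminus A$ by at least
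$\#A/(C_*n)$ edges of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Corollary \ref{Perc}]
Take $p=2$. Choose $\theta$ so small that \eqref{Cond} holds with
$$
\eps:=\tfrac{\theta d}{1-\theta},\qquad Q:=d+\eps.
$$
Let $X$ be the metric graph obtained by replacing each edge of $\cC$ by an oriented
unit interval. Let $m$ be the length measure and $D$ the derivative along the
edges. Then
\begin{align}\label{Vol}
r\leq m(B(x,r))\lesssim\max\{r,r^d\},\qquad x\in X,\ r>0.
\end{align}
We verify {\bf (H$^m$)} and {\bf (H$^D$)} for $B=B(o,R)$ and large $R$, with
$\tau:=2C_*+1$ and a deterministic $K$. It suffices to prove the Poincar\'e
inequality with exponent $1$ in place of $\kappa$. Let $x\in B$ and $0<r\leq R$.

Suppose that $r\geq4R^\theta$, and let $x'$ be a vertex nearest to $x$. By Lemma
\ref{Bar}(i), $m(B(x,r))$ is comparable to $r^d$, which gives {\bf (H$^m$)}. Take
$S$ from Lemma \ref{Bar}(ii) for $x'$ and $n=\lceil r\rceil+1$, and let $\bar f$ be
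a median of $f$ on $S$. Applying (ii) to the level sets of $(f-\bar f)^\pm$ and
integrating over the levels, we get
$$
\sum_{y\in S}|f(y)-\bar f|\leq C_*n\int_{B(x,\tau r)}|Df|\dif m.
$$
Each edge $e$ that meets $B(x,r)$ has an endpoint $y\in S$, and
$$
\int_e|f-\bar f|\dif m\leq|f(y)-\bar f|+\int_e|Df|\dif m.
$$
Summing over these edges gives {\bf (H$^D$)}.

Suppose now that $r<4R^\theta$. Then $R^{\theta d}\lesssim(R/r)^\eps$. By
\eqref{Vol},
$$
\frac{m(B(x,2r))}{m(B(x,r))}\lesssim R^{\theta d},\qquad
\frac{m(B(x,r))}{m(B)}\gtrsim\frac r{R^d}\gtrsim R^{-\theta d}\Big(\frac rR\Big)^d,
$$
which gives {\bf (H$^m$)}. Any two points of $B(x,r)$ are joined by a simple arc in
this ball. Hence the oscillation of $f$ on $B(x,r)$ is at most
$$
\int_{B(x,r)}|Df|\dif m\lesssim rR^{\theta d}\fint_{B(x,\tau r)}|Df|\dif m,
$$
and {\bf (H$^D$)} follows.

Set $a=\omega(e)$ on each edge $e$. The ball $B$ lies in the cube $o+[-R,R]^d$, and
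$m(B)\gtrsim R^d$. By the ergodic theorem, $\Lambda(B)$ is bounded by a
deterministic constant for all large $R$. Finally, extend $u$ linearly along the
edges. For Lipschitz $\varphi$ with compact support in $B$,
$$
\int aDu\,D\varphi\dif m
=-\sum_{x\in\cC}\varphi(x)\sum_{y\in\cC,\ y\sim x}\omega(xy)\big(u(y)-u(x)\big)=0.
$$
So $u$ is a continuous weak solution in $B$, and \eqref{Har} gives the result.
\end{proof}

\section{Examples}

\begin{example}
Let $X$ be a non-abelian Carnot group with its Carnot--Carath\'eodory distance and
Haar measure, and let $D=(X_1,\dots,X_{n_0})$ be the horizontal gradient. Balls of
radius $r$ have measure $cr^Q$, where $Q\geq4$ is the homogeneous dimension. The
$(1,1)$-Poincar\'e inequality holds by Jerison's theorem \cite{Je}; see also
\cite{HK}. Hence Theorems \ref{Main} and \ref{Counter} apply to every ball, for all
admissible $p,s,t$. On the Heisenberg group $\mathbb H^n$, for instance, the exact
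condition for local boundedness and for Harnack's inequality for
$$
\sum_{i,j=1}^{2n}X_i(a_{ij}X_ju)=0
$$
is $\frac1s+\frac1t<\frac2{2n+1}$. If $n=1$ and $\lambda\geq1$, it reads
$s>\frac32$, whereas Trudinger's argument needs $s>2$.
\end{example}

\begin{example}
Let $X$ be a complete metric space with a doubling measure and a weak
$(1,\kappa)$-Poincar\'e inequality for upper gradients. After a bi-Lipschitz change
of the metric, $X$ is geodesic \cite{HK}. Cheeger's differential \cite{Ch}, written
in a measurable orthonormal frame for a suitable inner product, satisfies (D1) and
(D2), and $|Df|$ is comparable to the pointwise Lipschitz constant of $f$. Thus
Theorem \ref{Main} applies to all balls, with $\eps=0$ and any $Q\geq1$ such that
$$
m(B(x,r))\geq c\,(r/R)^Qm(B(x,R)),\qquad x\in X,\ 0<r\leq R.
$$
If $m$ is Ahlfors regular of dimension $Q>2$, which need not be an integer, then
Theorem \ref{Counter} applies to all sufficiently small balls.
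\end{example}

\begin{example}\label{ExE}
Let $X=\R^d$ with $d\geq3$. Theorem \ref{Main} adds Harnack's inequality to the
local boundedness proved for the weighted $p$-Laplacian in \cite{BS3}. Theorem
\ref{Counter} gives unbounded solutions at every admissible point of the line
$\frac1s+\frac1t=\frac p{d-1}$, for every $p>1$. In particular, for $d=3$ and $p=2$,
the equation $\dv(\omega\nabla u)=0$ has an unbounded solution for some integrable
$\omega$ that is bounded away from zero, and also for some bounded $\omega$ with
integrable reciprocal.
\end{example}

\end{document}
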